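\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\AT}{\mathcal{AT}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}
\title[$\partial FF_n$ and N\"obeling spaces]{The Gromov Boundary of the Free Factor Complex is not a N\"obeling Space in Even Rank at least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Gromov boundary of the free factor complex of $F_n$ is not $(n-2)$-connected and has dimension at most $2n-4$. For even $n\geq 4$ it is not a N\"obeling space, even locally.
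\end{abstract}
\maketitle

\section{Introduction}

Boundaries of Gromov hyperbolic spaces are hard to picture, but they can often be recognised as one of a few universal spaces. For hyperbolic graphs which are not locally finite, the natural candidates are the \emph{N\"obeling spaces}. The N\"obeling space $\nu^m$ consists of the points of $\R^{2m+1}$ with at most $m$ rational coordinates. It has dimension $m$, and it is $(m-1)$-connected and locally $(m-1)$-connected. Together with a general position property for discs, these conditions characterise it among Polish spaces \cite{Nag}.

The guiding examples come from surfaces. Hensel and Przytycki \cite{HP} identified the boundary of the curve graph of the five-punctured sphere with $\nu^1$, and conjectured that boundaries of curve graphs are always N\"obeling spaces. Gabai \cite{Gab} proved this for all punctured spheres.

\smallskip
For $\Out(F_n)$, a standard counterpart of the curve graph is the \emph{free factor complex} $FF_n$, whose hyperbolicity is due to Bestvina and Feighn \cite{BF}. Bestvina, Chaika and Hensel \cite{BCH} proved that $\partial FF_n$ is path connected and locally path connected when $n\geq 18$. They asked about its higher connectivity. They also asked for a topological model, and suggested looking for one through dimension and disc properties, which are the remaining ingredients of the characterisation above. In this article we show that the expected model is wrong.

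\begin{thm}\label{thm:main}
Let $n\geq 4$ be even. Then $\partial FF_n$ is not homeomorphic to a N\"obeling space. In fact, no nonempty open subset of $\partial FF_n$ is homeomorphic to an open subset of any $\nu^m$.
\end{thm}

The reason is an obstruction to higher connectivity, which is present in every rank and in every open set.

\begin{thm}\label{thm:spheres}
Let $n\geq 3$. Then $\partial FF_n$ is not $(n-2)$-connected. Moreover, there is $j\leq n-2$ so that every nonempty open subset of $\partial FF_n$ contains the image of a map from $S^j$ which is not null-homotopic in $\partial FF_n$.
\end{thm}

In rank $n=2g$, the boundary contains the ending lamination space of the once-punctured surface of genus $g$, which has dimension at least $3g-3$. For $g\geq2$, a N\"obeling space containing it would be $(n-2)$-connected. This is how Theorem~\ref{thm:main} follows.

We also bound the dimension from above. The previous bound was $2n-2$, due to Bestvina, Horbez and Wade \cite{BHW}.

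\begin{thm}\label{thm:dim}
For $n\geq 3$ we have $\dim\partial FF_n\leq 2n-4$.
\end{thm}

The obstruction has a coarse geometric form as well.

\begin{cor}\label{cor:coarse}
For $n\geq 3$, the complex $FF_n$ is not coarsely $(n-2)$-connected at infinity.
\end{cor}

It also applies to the space of arational trees and to the boundary of the co-surface graph (Corollary~\ref{cor:other}).

We do not settle the N\"obeling question in odd rank. There, Theorem~\ref{thm:spheres} rules out $\nu^m$ for every $m\geq n-1$, but we lack the lower bound on dimension needed to rule out smaller $m$. Also, our proof does not determine the number $j$ in Theorem~\ref{thm:spheres}.

\subsection{Outline of proof}
Fix a basis $a,b_1,\ldots,b_{n-1}$ of $F_n$. A marked metric graph defines an inner product on $H_1(F_n;\R)$. Pairing $a$ with the $b_i$ gives a continuous map
\[ \Pi:CV_n\to\R^{n-1} \]
on Outer space. Since $\Pi$ only sees homology, it is invariant under the Torelli subgroup of $\Out(F_n)$, and so it seems to say nothing about distances in $FF_n$. The key observation is that its zero set falls apart into pieces, each of which has bounded image in $FF_n$. If $\Pi(G)=0$, then the homology class of $a$ is an embedded circle in $G$, and the \emph{conjugacy class} of this circle is locally constant on the zero set. We let $W$ be the piece where this conjugacy class is that of $a$.

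Next we consider necklaces with $n-1$ beads. Twisting the beads gives a subgroup $\Lambda\cong\Z^{n-1}$ of $\Out(F_n)$, and an equivariant map $\R^{n-1}\to CV_n$ which crosses $W$ exactly once. By a degree argument, every $\Lambda$-equivariant map $\R^{n-1}\to CV_n$ meets $W$.

If $\partial FF_n$ were $(n-2)$-connected, there would be a $\Lambda$-equivariant map $\R^{n-1}\to\partial FF_n$. As $\Lambda$ fixes a vertex of $FF_n$, we could approximate it by an equivariant map to $CV_n$ whose projection stays arbitrarily far from that vertex. Such a map misses $W$, which is a contradiction.

The same approximation procedure proves Theorem~\ref{thm:dim}. We map $\partial FF_n\times[0,1]$ to the spine of Outer space, letting the second coordinate record the distance from a base vertex. The spine has dimension $2n-3$, and the interval accounts for one of these dimensions.

Section~\ref{sec:prelim} recalls background and sets up the approximation procedure. Section~\ref{sec:periods} constructs $W$ and the necklaces. Section~\ref{sec:proof} proves Theorems~\ref{thm:main} and~\ref{thm:spheres}, and Section~\ref{sec:dim} proves Theorem~\ref{thm:dim}. Section~\ref{sec:other} contains the corollaries.

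\subsection{Previous work}
The closest earlier results are the connectivity theorem of \cite{BCH}, the dimension bounds of \cite{BHW}, and Gabai's work \cite{Gab} on ending lamination spaces. The lower bound on $\dim\partial FF_{2g}$ which we use comes from Gabai's work, as was pointed out in \cite{BHW}.

The inner product on the homology of a metric graph is the classical period form. It is studied in \cite{BHN,CapV} and, as a map on Outer space, in \cite{Bak}. Lemma~\ref{lem:circle} is a case of the known relation between orthogonal splittings of this form and cut points of the graph. A precedent for using the components of the preimage of a reducible locus is Mess's work \cite{Mes} on the Torelli group in genus two. What is new here is the use of such a piece to detect topology at infinity in $FF_n$.

Theorem~\ref{thm:dim} follows the principle that a boundary has smaller dimension than the space it bounds. In compact settings this is due to Bestvina and Mess \cite{BM} and to Guilbault and Tirel \cite{GT}. Since $\partial FF_n$ is not compact, we give a direct argument, at a scale which varies from point to point.

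\subsection{Questions}
Our results leave the following problems.
\begin{enumerate}
\item Is $\dim\partial FF_n\geq n-1$ for odd $n\geq 3$? A positive answer would extend Theorem~\ref{thm:main} to these ranks.
\item Is the bound in Theorem~\ref{thm:dim} attained? In rank $4$ the dimension is either $3$ or $4$.
\item Is the boundary of the free splitting complex a N\"obeling space? Our argument uses that the graphs in which $a$ is embedded have bounded projection, and this fails for that complex.
\end{enumerate}

\section{$\Out(F_n)$ preliminaries}\label{sec:prelim}
In this section we state the results we need from the literature, and use them to lift maps from $FF_n$ to Outer space. Throughout, $n\geq3$ is fixed, constants may depend on $n$, and $\dim$ denotes covering dimension.

\subsection{Outer Space and Free Factors}\label{sec:outer}
Outer space $CV_n$ is the space of marked metric graphs of rank $n$ and volume one. It is a union of open simplices, one for each marked graph. Every $G\in CV_n$ has a neighbourhood consisting of graphs which collapse along a forest to the marked graph underlying $G$. We write $\langle G,g\rangle$ for the length in $G$ of the conjugacy class of $g$, and let $\Out(F_n)$ act by
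\[ \langle\phi G,g\rangle=\langle G,\phi^{-1}(g)\rangle. \]
By \cite{CV}, $CV_n$ is contractible and retracts equivariantly onto its \emph{spine} $K_n$, a simplicial complex of dimension $2n-3$. The retraction keeps each point in its open simplex.

The vertices of $FF_n$ are the conjugacy classes of nontrivial proper free factors, and edges correspond to inclusion. We write $d$ for the graph metric. For $G\in CV_n$, let $\Phi(G)$ be the set of vertices given by proper connected noncontractible subgraphs of $G$. The assignment $\Phi$ is equivariant and constant on open simplices, and $\Phi(G)$ has uniformly bounded diameter \cite{BF}. Collapsing a forest can only make $\Phi(G)$ smaller. Hence the open star of a vertex of $K_n$ also has uniformly bounded image under $\Phi$.

\begin{thm}[{\cite[Theorem 9.3]{BF}}]\label{thm:BF}
The complex $FF_n$ is hyperbolic, and fully irreducible automorphisms act on it loxodromically. The image under $\Phi$ of a geodesic for the Lipschitz metric on $CV_n$ lies within uniformly bounded Hausdorff distance of a geodesic joining the images of its endpoints.
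\end{thm}

\subsection{The Boundary}\label{sec:boundary}
Fix a base vertex $o\in FF_n$, and write $(\xi|\eta)$ for the Gromov product at $o$. We use a visual metric $\rho$ on $\partial FF_n$. Thus $\rho(\xi,\eta)$ agrees with $e^{-\epsilon(\xi|\eta)}$ up to a bounded factor, for some $\epsilon>0$.

There is $C_0$ so that every $\xi\in\partial FF_n$ is the endpoint of a $(1,C_0)$-quasigeodesic ray starting at $o$. We write $r\mapsto\xi(r)$ for such a ray, with values in the vertex set. For any choices of rays we have the usual estimate
\begin{equation}\label{eq:tree}
\Big|\,d(\xi(r),\eta(s))-\big(r+s-2\min\{r,s,(\xi|\eta)\}\big)\Big|\leq C_1
\end{equation}
with $C_1$ uniform. See \cite{Vai} for hyperbolic spaces which are not proper.

The action of $\Out(F_n)$ on $FF_n$ is cobounded and has independent loxodromic elements. So every orbit in $\partial FF_n$ is dense. Each loxodromic element acts on $\partial FF_n$ with north-south dynamics.

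A tree in $\partial CV_n$ is \emph{arational} if every proper free factor acts freely and discretely on it. Let $\AT\subset\partial CV_n$ be the space of these trees.

\begin{thm}[\cite{BR,Ham}]\label{thm:BR}
There is an equivariant surjection $\AT\to\partial FF_n$ which is continuous and closed. Its fibres are compact simplices, each consisting of the arational trees with a given dual lamination.
\end{thm}

In particular, $\partial FF_n$ is separable.

\subsection{Dimension}
We use two known bounds and one result from dimension theory.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite{BHW})} We have $\dim\partial FF_n\leq 2n-2$.
\item \textup{(\cite{Gab}; see the introduction of \cite{BHW})} We have $\dim\partial FF_{2g}\geq 3g-3$.
\end{enumerate}
\end{thm}

For (2), Gabai shows that the ending lamination space of the orientable surface of genus $g$ with $p$ punctures has dimension at least $3g+p-4$. When $p=1$, passing to dual trees embeds this space in $\partial FF_{2g}$.

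\begin{thm}[Morita \cite{Mor}]\label{thm:morita}
If $X$ is a nonempty paracompact Hausdorff space, then $\dim(X\times[0,1])=\dim X+1$.
\end{thm}

\subsection{Lifting to Outer Space}
For a vertex $A\in FF_n$ and $D\geq0$, let $CV_n(A,D)$ be the set of $G\in CV_n$ for which $\Phi(G)$ lies in the ball of radius $D$ about $A$.

\begin{lem}\label{lem:contract}
For every $D$ there is $D'\geq D$ so that, for every vertex $A$, the inclusion $CV_n(A,D)\to CV_n(A,D')$ is null-homotopic.
\end{lem}

\begin{proof}
We use Skora's contraction of Outer space, in the form given by Guirardel and Levitt; see \cite[Section 3]{GL1} and \cite[Section 6]{GL2}. The only thing to check is that its tracks are geodesics.

Choose a basis $x_1,\ldots,x_n$ of $F_n$, part of which generates a representative of $A$. Let $\Sigma\subset CV_n$ be the open simplex of roses with these petals. Given $G\in CV_n$ with universal cover $T$, let $p\in T$ be the projection of the end $x_2^{+\infty}$ to the axis of $x_1$. Give the $i$-th petal of the rose length $d_T(p,x_ip)$, and let $T_0$ be its universal cover. There is an equivariant map $T_0\to T$ which sends the base vertex to $p$ and is isometric on edges. This morphism depends continuously on $G$, and it embeds the axis of $x_1$.

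The semi-flow of \cite{GL1} factors the morphism through simplicial trees $T_s$, for $s\in[0,\infty]$, with $T_\infty=T$. These trees depend continuously on $(G,s)$, and there are equivariant morphisms $T_s\to T_{s'}$ for $s\leq s'$. The action on $T_s$ is free, because $T_s$ maps to $T$. It is minimal, because every point of $T_0$ is interior to an interval which embeds in $T$ (see \cite[Section 3.3]{GL1}). After rescaling, we obtain a deformation of $CV_n$ into $\Sigma$.

The element $x_1$ has the same translation length in $T_0$ and $T$. Morphisms are $1$-Lipschitz, so it has that length in every $T_s$. Hence for $s\leq s'$ the optimal Lipschitz constant from $T_s$ to $T_{s'}$ is $1$, and the distance between the corresponding points of $CV_n$ is
\[ \log\vol(T_s/F_n)-\log\vol(T_{s'}/F_n). \]
This is additive along the track, so the track is a reparametrised geodesic from a point of $\Sigma$ to $G$.

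The image under $\Phi$ of any point of $\Sigma$ contains $A$. If $G\in CV_n(A,D)$, then Theorem~\ref{thm:BF} places the whole track in $CV_n(A,D')$, with $D'$ depending only on $D$. We finish by contracting $\Sigma$.
\end{proof}

\begin{defin}
A \emph{$D$-labelling} of a simplicial complex $P$ assigns to each vertex $v$ of $P$ a vertex $A_v\in FF_n$, so that $d(A_v,A_w)\leq D$ whenever $v$ and $w$ are adjacent.
\end{defin}

\begin{prop}\label{prop:lift}
For all $N$ and $D$ there is $C=C(N,D)$ with the following property. Given a $D$-labelling of a simplicial complex $P$ of dimension at most $N$, there is a continuous map $f:P\to K_n$ so that
\[ f(\sigma)\subset CV_n(A_v,C) \]
for every simplex $\sigma$ and every vertex $v$ of $\sigma$.

Suppose in addition that a subgroup of $\Out(F_n)$ acts on $P$, permuting the simplices freely, and that the labelling is equivariant. Then $f$ may be chosen equivariant.
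\end{prop}

\begin{proof}
Send each vertex $v$ to a rose in which $A_v$ is a subrose. Suppose that a map to $CV_n$ has been defined on the $j$-skeleton, with constant $c_j$. The boundary of a $(j+1)$-simplex with vertex $v$ maps into $CV_n(A_v,c_j+D)$. By Lemma~\ref{lem:contract} the map extends over the simplex, and we may take $c_{j+1}=(c_j+D)'+D$. In the equivariant case we make these choices on one simplex in each orbit and translate. Finally, we compose with the retraction to $K_n$, which does not change $\Phi$.
\end{proof}

\section{Periods and Necklaces}\label{sec:periods}
In this section we construct a subset of Outer space which has bounded image in $FF_n$, but which certain equivariant maps cannot avoid. Put $k=n-1$, and fix a basis $a,b_1,\ldots,b_k$ of $F_n$. We write $[g]$ for the homology class of $g$, so that
\[ H_1(F_n;\Z)=\Z[a]\oplus B,\qquad B=\Z[b_1]\oplus\cdots\oplus\Z[b_k]. \]

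\subsection{The Reducible Locus}
Let $G\in CV_n$ have edge lengths $\ell_e$, and orient its edges. The marking identifies $H_1(F_n;\Z)$ with the group of integral cycles $y=\sum_e y_e\,e$ in $G$. The \emph{period form} of $G$ is
\[ Q_G(y,z)=\sum_e\ell_e\,y_e\,z_e. \]
It does not depend on the orientations, and it varies continuously with $G$. Define
\[ \Pi:CV_n\to\R^k,\qquad \Pi(G)=\big(Q_G([a],[b_1]),\ldots,Q_G([a],[b_k])\big). \]

\begin{lem}\label{lem:circle}
If $\Pi(G)=0$, then the cycle $[a]$ is an embedded oriented circle $c_G\subset G$. Furthermore, no embedded arc in $G$ meets $c_G$ exactly in its two endpoints.
\end{lem}

\begin{proof}
Let $c$ be any embedded oriented circle in $G$. Write $c=y+z$ with $y\in\Z[a]$ and $z\in B$. For each edge $e$, the integers $y_e$ and $z_e$ have sum $0$ or $\pm1$, and so $y_ez_e\leq0$. By assumption $\sum_e\ell_ey_ez_e=0$, and so $y_ez_e=0$ for every $e$.

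Thus $y$ and $z$ have no edge in common, and both are supported in $c$. A nonzero cycle supported in $c$ uses every edge of $c$. Hence $y=0$ or $z=0$. In the second case $c$ is a multiple of $[a]$, and as its coefficients are $0$ or $\pm1$ we get $c=\pm[a]$. We have shown that every embedded circle either lies in $B$ or equals $\pm[a]$.

Embedded circles generate the homology of $G$, so they do not all lie in $B$. This proves the first claim. An arc as in the second claim would form a theta graph together with $c_G$. The other two circles of this graph would lie in $B$, and $[a]$ would be their difference for suitable orientations. This is impossible.
\end{proof}

The circle $c_G$ determines a conjugacy class in $F_n$. It is homologous to $a$, but it need not be the conjugacy class of $a$.

\begin{defin}
Let $W$ be the set of those $G\in\Pi^{-1}(0)$ for which $c_G$ represents the conjugacy class of $a$.
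\end{defin}

\begin{lem}\label{lem:clopen}
The set $W$ is open and closed in $\Pi^{-1}(0)$, and $\Phi(W)$ is bounded.
\end{lem}

\begin{proof}
For $G\in W$ the set $\Phi(G)$ contains the factor $\langle a\rangle$. This gives the second claim.

For the first, we show that the conjugacy class of $c_G$ is locally constant on $\Pi^{-1}(0)$. Let $G'\in\Pi^{-1}(0)$ be close enough to $G$ that it collapses to $G$ along a forest. By the second part of Lemma~\ref{lem:circle}, each component of the forest meets $c_{G'}$ in a connected set or not at all. Hence the image of $c_{G'}$ is an embedded circle in $G$. It represents $[a]$, and so it equals $c_G$. Therefore $c_{G'}$ and $c_G$ represent the same conjugacy class.
\end{proof}

\subsection{Necklaces}\label{sec:necklace}
For $x=(x_1,\ldots,x_k)\in\R^k$ we build a graph as follows. Take circles $\beta_1,\ldots,\beta_k$, each a copy of $\R/\Z$, with indices read modulo $k$. For each $i$, attach an arc of length one which joins the point $x_i\in\beta_i$ to the point $0\in\beta_{i+1}$. The result has rank $k+1=n$ and volume $2k$.

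Let $\alpha_i$ be the path which starts at $0\in\beta_i$, follows $s\mapsto sx_i$ for $s\in[0,1]$, and then crosses the arc to $0\in\beta_{i+1}$. We view $\beta_i$ as a loop based at $0$, and define a marking $\mu_x$ by
\[ \mu_x(a)=\alpha_1\cdots\alpha_k,\qquad
   \mu_x(b_i)=(\alpha_1\cdots\alpha_{i-1})\,\beta_i\,(\alpha_1\cdots\alpha_{i-1})^{-1}. \]
For $x=0$ the graph is a circle with $k$ loops attached, and $\mu_0$ is clearly an isomorphism. The other marked graphs are obtained from this one by sliding endpoints of arcs. Rescaling to volume one, we get a continuous map
\[ E:\R^k\to CV_n. \]
The loop $\mu_x(a)$ covers the signed distance $x_i$ along $\beta_i$. Hence
\begin{equation}\label{eq:period}
\Pi(E(x))=\frac{x}{2k},\qquad\text{and}\qquad E(0)\in W.
\end{equation}

For $m\in\Z^k$, the graphs built from $x$ and $x+m$ are the same, but $\alpha_i$ is replaced by $\beta_i^{m_i}\alpha_i$. Therefore $\mu_{x+m}=\mu_x\circ\theta_m$, where
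\[ \theta_m(a)=b_1^{m_1}\cdots b_k^{m_k}\,a,\qquad
   \theta_m(b_i)=w_i\,b_i\,w_i^{-1},\qquad w_i=b_1^{m_1}\cdots b_{i-1}^{m_{i-1}}. \]
The automorphism $\theta_m$ does not depend on $x$. It follows that $m\mapsto\theta_m$ is a homomorphism. Let $\tau_m\in\Out(F_n)$ be the class of $\theta_m^{-1}$, and put $\Lambda=\{\tau_m: m\in\Z^k\}$. We record three properties.
\begin{enumerate}
\item[(N1)] We have $E(x+m)=\tau_mE(x)$.
\item[(N2)] The conjugacy classes $\tau_m^{-1}(a)$ are pairwise distinct, since they are distinct in homology. In particular $\Lambda\cong\Z^k$.
\item[(N3)] The group $\Lambda$ fixes the conjugacy class of $b_1$.
\end{enumerate}
From now on $\tau_m$ acts on $\R^k$ as translation by $m$.

\begin{prop}\label{prop:meet}
The image of every continuous $\Lambda$-equivariant map $E':\R^k\to CV_n$ meets $W$.
\end{prop}

\begin{proof}
The group $\Lambda$ freely permutes the cells of the standard cubulation of $\R^k\times[0,1]$, and $CV_n$ is contractible. So there is an equivariant homotopy
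\[ H:\R^k\times[0,1]\to CV_n,\qquad H_0=E,\quad H_1=E'. \]

We claim that $H^{-1}(W)$ is compact. It is closed by Lemma~\ref{lem:clopen}. Suppose that $H(x+m,t)\in W$, where $x\in[0,1]^k$ and $m\in\Z^k$. Then $a$ is an embedded circle in this graph, and so
\[ \langle H(x,t),\tau_m^{-1}(a)\rangle=\langle H(x+m,t),a\rangle\leq1. \]
The graph $H(x,t)$ lies in the compact set $H([0,1]^k\times[0,1])$. Only finitely many conjugacy classes have length at most one somewhere on a given compact subset of $CV_n$. By (N2) there are only finitely many possibilities for $m$, which proves the claim.

By Lemma~\ref{lem:clopen}, the compact set $H^{-1}(W)$ is open in the zero set of $\Pi\circ H$. So it has a bounded open neighbourhood $O\subset\R^k\times[0,1]$ whose closure contains no other zeros. Let $O_t\subset\R^k$ be the slice of $O$ at time $t$. By homotopy invariance, the Brouwer degree
\[ \deg(\Pi\circ H_t,\,O_t,\,0) \]
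does not depend on $t$. By \eqref{eq:period} it equals $1$ for $t=0$. Hence $\Pi\circ E'$ has a zero in $O_1$, and $E'$ maps this zero into $W$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:spheres}}\label{sec:proof}
We take the base vertex $o\in FF_n$ to be the class of $\langle b_1\rangle$. By (N3), the group $\Lambda$ preserves distances to $o$ and Gromov products at $o$. We first translate Proposition~\ref{prop:meet} into a statement about $FF_n$.

\begin{prop}\label{prop:label}
For every $D$ there is $R=R(D)$ with the following property. Every equivariant $D$-labelling of a $\Lambda$-invariant triangulation of $\R^k$ has a label within distance $R$ of $o$.
\end{prop}

\begin{proof}
Proposition~\ref{prop:lift} gives an equivariant map $f:\R^k\to CV_n$, with a constant $C(k,D)$ which does not depend on the triangulation. By Proposition~\ref{prop:meet} there is $x$ with $f(x)\in W$. Then $\Phi(f(x))$ contains $\langle a\rangle$. If $v$ is a vertex of a simplex containing $x$, we get
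\[ d(o,A_v)\leq d(o,\langle a\rangle)+C(k,D).\qedhere \]
\end{proof}

\begin{thm}\label{thm:nomap}
There is no continuous $\Lambda$-equivariant map $\R^{n-1}\to\partial FF_n$.
\end{thm}

\begin{proof}
Suppose that $\psi$ is such a map, and fix $r>R(C_1)+C_0$. The action of $\Lambda$ on $\R^k$ is cocompact, and $\Lambda$ preserves Gromov products. So in a sufficiently fine invariant triangulation of $\R^k$, all adjacent vertices $v,w$ satisfy
\[ (\psi(v)|\psi(w))\geq r. \]
For one vertex $v$ in each orbit choose a ray from $o$ to $\psi(v)$. Since $\Lambda$ fixes $o$, translating these rays gives an equivariant choice of ray from $o$ to $\psi(v)$ for every vertex $v$. Let $A_v$ be the point at time $r$ on this ray.

By \eqref{eq:tree} this is an equivariant $C_1$-labelling. All of its labels have distance at least $r-C_0>R(C_1)$ from $o$. This contradicts Proposition~\ref{prop:label}.
\end{proof}

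\begin{cor}\label{cor:general}
Let $Y$ be a space with an action of $\Lambda$ by homeomorphisms and a continuous equivariant map $Y\to\partial FF_n$. Then $Y$ is not $(n-2)$-connected.
\end{cor}

\begin{proof}
Otherwise we could build an equivariant map $\R^{n-1}\to Y$, one orbit of cubes at a time, since the boundary of each cube is a sphere of dimension at most $n-2$. Composing with the map to $\partial FF_n$ would contradict Theorem~\ref{thm:nomap}.
\end{proof}

To move an essential sphere into a given open set, we need to know that its image is not the whole boundary.

\begin{lem}\label{lem:noncompact}
The space $\partial FF_n$ is not compact.
\end{lem}

\begin{proof}
The map in Theorem~\ref{thm:BR} is closed and has compact fibres. So if $\partial FF_n$ were compact, $\AT$ would be compact as well. Let $T$ be an arational tree on which $F_n$ acts freely, and consider the trees $\tau_{(i,0,\ldots,0)}T$ as $i\to\infty$. The length of $b_1$ stays constant. The length of $a$ is the length of $b_1^ia$ in $T$, which tends to infinity because the proper free factor $\langle a,b_1\rangle$ acts freely and discretely. Hence $b_1$ is elliptic in every projective limit, and no such limit is arational.
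\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
By Corollary~\ref{cor:general}, $\partial FF_n$ is not $(n-2)$-connected. So for some $j$ with $0\leq j\leq n-2$ there is a map $\sigma:S^j\to\partial FF_n$ which is not null-homotopic. By Lemma~\ref{lem:noncompact}, the complement of its image is a nonempty open set.

Let $U\subset\partial FF_n$ be nonempty and open. Since orbits in $\partial FF_n$ are dense, there is a fully irreducible $\phi$ whose repelling point lies outside the image of $\sigma$. For the same reason there is $\chi\in\Out(F_n)$ which moves the attracting point of $\phi$ into $U$. By north-south dynamics, the image of $\chi\phi^i\sigma$ lies in $U$ for large $i$. As $\chi\phi^i$ is a homeomorphism of $\partial FF_n$, this map is not null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=2g$ with $g\geq2$. Suppose that a nonempty open set $U\subset\partial FF_n$ is homeomorphic to an open subset of $\nu^m$.

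Countably many translates of $U$ cover $\partial FF_n$, and each is a countable union of closed sets. By the countable sum theorem for dimension and Theorem~\ref{thm:known}(2),
\[ m\geq\dim U=\dim\partial FF_n\geq 3g-3\geq 2g-1=n-1. \]
Since $\nu^m$ is locally $(m-1)$-connected, $U$ is locally $(n-2)$-connected. Thus there is a nonempty open set $U'\subset U$ so that every map $S^j\to U'$ with $j\leq n-2$ is null-homotopic in $U$. This contradicts Theorem~\ref{thm:spheres}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}
Let $Z=\partial FF_n\times[0,1]$, with the maximum of the metrics on the two factors. By Theorem~\ref{thm:morita} it suffices to show that $\dim Z\leq 2n-3$. We begin by mapping $Z$ to the spine, at a prescribed distance from $o$.

\begin{lem}\label{lem:height}
There is $C_2$ with the following property. For every continuous function $h:Z\to[0,\infty)$ there is a continuous map $f:Z\to K_n$ so that, for all $z=(\xi,t)\in Z$,
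\[ f(z)\in CV_n\big(\xi(h(z)),\,C_2\big). \]
\end{lem}

\begin{proof}
Write $A(z)=\xi(h(z))$. Each $z=(\xi,t)$ has an open neighbourhood all of whose points $z'=(\eta,s)$ satisfy $|h(z')-h(z)|\leq1$ and $(\xi|\eta)\geq h(z)$. By \eqref{eq:tree}, the image of this neighbourhood under $A$ has diameter at most $2C_1+2$.

By Theorems~\ref{thm:known}(1) and~\ref{thm:morita} we have $\dim Z\leq2n-1$. So these neighbourhoods have a locally finite open refinement whose nerve $P$ has dimension at most $2n-1$. Label each member of the refinement by the value of $A$ at one of its points. This is a $(4C_1+4)$-labelling of $P$.

A partition of unity gives a map $Z\to P$, and Proposition~\ref{prop:lift} gives a map $P\to K_n$. Let $f$ be their composition. The first map sends $z$ into a simplex whose labels lie within $2C_1+2$ of $A(z)$. So we may take
\[ C_2=C(2n-1,\,4C_1+4)+2C_1+2.\qedhere \]
\end{proof}

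\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $\mathcal U$ be an open cover of $Z$. For $z\in Z$, let $L(z)$ be the supremum of those $r\leq1$ for which the $r$-ball about $z$ lies in a member of $\mathcal U$. The function $L$ is positive and $1$-Lipschitz. Hence so is
\[ \lambda:\partial FF_n\to(0,1],\qquad\lambda(\xi)=\tfrac12\min_{t\in[0,1]}L(\xi,t). \]
The ball of radius $\lambda(\xi)$ about any point $(\xi,t)$ lies in a member of $\mathcal U$.

For a large constant $M$, chosen below, apply Lemma~\ref{lem:height} to
\[ h(\xi,t)=\frac{M(1+t)}{\lambda(\xi)}. \]
Let $f:Z\to K_n$ be the resulting map. The preimages of the open stars of the vertices of $K_n$ form an open cover of $Z$ of multiplicity at most $2n-2$. We will show that it refines $\mathcal U$.

Suppose that $z=(\xi,t)$ and $z'=(\eta,s)$ map into the same open star. By Section~\ref{sec:outer}, the distance between $\xi(h(z))$ and $\eta(h(z'))$ is bounded independently of $M$. So \eqref{eq:tree} gives a constant $C_3$, independent of $M$, with
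\begin{equation}\label{eq:close}
|h(z)-h(z')|\leq C_3,\qquad(\xi|\eta)\geq h(z)-C_3.
\end{equation}
Abbreviate $\lambda=\lambda(\xi)$ and $\lambda'=\lambda(\eta)$. Using the second inequality and $e^{-y}\leq2/y^2$, we find $C_4$, independent of $M$, with
\[ \rho(\xi,\eta)\leq C_4\,e^{-\epsilon M/\lambda}\leq\frac{2C_4}{\epsilon^2M^2}\,\lambda^2. \]
We choose $M$ so that $2C_4/(\epsilon^2M^2)\leq\frac18$ and $M\geq8C_3$. Then
\[ |\lambda'-\lambda|\leq\rho(\xi,\eta)\leq\lambda^2/8, \]
and in particular $\lambda'\leq2\lambda$. Multiplying the first inequality of \eqref{eq:close} by $\lambda'/M$ gives
\[ \Big|(1+t)\frac{\lambda'}{\lambda}-(1+s)\Big|\leq\frac{C_3\lambda'}{M}\leq\frac{\lambda}{4}. \]
Therefore
\[ |t-s|\leq\frac\lambda4+(1+t)\Big|\frac{\lambda'}{\lambda}-1\Big|\leq\frac\lambda2. \]

We conclude that the whole preimage of the star lies within distance $\lambda(\xi)/2$ of $z$, and so it lies in a member of $\mathcal U$. Hence $\dim Z\leq2n-3$, and $\dim\partial FF_n\leq2n-4$.
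\end{proof}

\section{Connectivity at infinity, and other spaces of trees}\label{sec:other}
In this section we deduce the two corollaries. Let $P_D(r)$ be the simplicial complex whose simplices are the finite sets of vertices of $FF_n$ which have diameter at most $D$ and lie at distance more than $r$ from $o$.

\begin{defin}
The complex $FF_n$ is \emph{coarsely $m$-connected at infinity} if for every $D$ there is $D^+\geq D$ with the following property. For every $r$ there is $r^+\geq r$ so that every map $S^j\to P_D(r^+)$ with $j\leq m$ is null-homotopic in $P_{D^+}(r)$.
\end{defin}

\begin{proof}[Proof of Corollary~\ref{cor:coarse}]
Suppose that the property holds for $m=n-2=k-1$. Put $D_0=1$ and $D_{j+1}=D_j^+$. Let $r_k=R(D_k)$ be the constant of Proposition~\ref{prop:label}. Going downwards, choose $r_j\geq r_{j+1}$ so that every $j$-sphere in $P_{D_j}(r_j)$ is null-homotopic in $P_{D_{j+1}}(r_{j+1})$.

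All of these complexes are nonempty and $\Lambda$-invariant. So we can build an equivariant map $\R^k\to P_{D_k}(r_k)$ by induction, sending the $j$-skeleton of the standard cubulation into $P_{D_j}(r_j)$.

Take an invariant triangulation of $\R^k$ which is so fine that the closed star of each vertex $v$ maps into the open star of some vertex $A_v$, and choose the $A_v$ equivariantly. This is an equivariant $D_k$-labelling, and all of its labels have distance more than $R(D_k)$ from $o$. This contradicts Proposition~\ref{prop:label}.
\end{proof}

\begin{cor}\label{cor:other}
Let $n\geq3$. No $\Out(F_n)$-invariant subset of $\AT$ or of $\partial FF_n$ is $(n-2)$-connected. In particular, this holds for $\AT$ itself and for the Gromov boundary of the co-surface graph. The latter has dimension at most $2n-4$.
\end{cor}

\begin{proof}
The first claim follows from Corollary~\ref{cor:general} and Theorem~\ref{thm:BR}. Dowdall and Taylor \cite{DT} identify the boundary of the co-surface graph with the invariant subspace of $\partial FF_n$ given by the arational trees with free action. The remaining claims follow from this and Theorem~\ref{thm:dim}.
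\end{proof}

\end{document}
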